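\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Quantum Capacity of Platypus Channels in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ot}{\otimes}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
The quantum capacity of the platypus channel $\cM_d$ is determined up to an error of order $1/d$, without assuming the spin alignment conjecture. It is shown that the capacity exceeds the single-letter coherent information by at most $67/(d-1)$ nats, and therefore equals $(\ln d-\ln\ln d+O(1))/d$. The previous upper bound was of order $d^{-1/2}$. The estimate extends to all generalized platypus channels.
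\end{abstract}

\section{Introduction}

The quantum capacity of a channel is the limit of its coherent information per use as the number of uses tends to infinity \cite{Ll,De}. For degradable channels a single use suffices \cite{DS}. In general the coherent information is not additive \cite{DSS}, and neither is the capacity itself \cite{SY}. As a result, the capacity is unknown even for very simple channels, and its evaluation is one of the main open problems of quantum information theory.

The platypus channels have become a standard test for this problem. The qutrit member of the family goes back to Siddhu \cite{Si}. Leditzky, Leung, Siddhu, Smith and Smolin \cite{LLSSS1} studied it in detail and introduced a channel $\cM_d$ in every dimension $d\geq3$. They proved that the private and classical capacities of $\cM_d$ are equal to one bit. In \cite{LLSSS2} they showed that, in high dimension, its quantum capacity is superadditive together with an erasure channel. Thus the coherent information of $\cM_d$ is not additive with arbitrary partners, and an argument that gave such additivity cannot be used to compute its capacity.

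The same authors showed that the quantum capacity of $\cM_d$ equals its single-letter coherent information if an entropy inequality, the spin alignment conjecture, is true. Alhejji and Knill \cite{AK} proved the analogue of this inequality for Schatten norms of integer order, as well as some special cases of a stronger majorization statement. Song and Chen \cite{SC} then disproved the majorization statement for three qubits. To our knowledge, the best published bounds that do not depend on the conjecture are those of \cite{LLSSS1}. The lower one is of order $(\ln d)/d$, and the upper one, obtained by the transposition method of Holevo and Werner \cite{HW}, is $\ln(1+(d-1)^{-1/2})$. So the order of magnitude of the capacity was left open.

In this paper we close this gap. We prove that the capacity of $\cM_d$ differs from its single-letter coherent information by at most $67/(d-1)$ nats. Hence the ratio of the two quantities tends to $1$, and the first two terms of the capacity for large $d$ are those predicted by the spin alignment conjecture. We do not prove that the two quantities are exactly equal, and we do not prove the conjecture itself.

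The proof is an induction on the number of channel uses. We take a maximal counterexample to the inductive step and examine it in two ways. First we remove one tensor factor by contracting it with a Gaussian vector. Then we perturb that factor by local filters and sum the second variation over an orthonormal basis of Hermitian matrices. The ingredients have familiar origins. King \cite{Ki} removed one factor by conditioning in his work on the depolarizing channel, and measurements along random vectors were analysed in \cite{JRW}. The variational formula for the resolvent is used as in \cite{AT,Ko}. Multiplicative perturbations of an extremizer occur in \cite{GA} and, in an isotropic form, in stochastic localization \cite{El}. Our second variation estimate is a quantitative relative of the monotonicity of the Kubo--Mori metric \cite{Pe}. Apart from the coding theorem, no result of these papers is needed.

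Section \ref{pre} defines the channels and reduces the upper bound on the capacity to an entropy inequality. Section \ref{gau} treats the Gaussian contraction. In Section \ref{bac} we express the entropy of an operator over a background by resolvents and compute its derivatives. Section \ref{sec} contains the main estimate, which says that the second order condition at a maximum forces the background to be small. In Section \ref{cap} we show that the two pieces of information are incompatible. The main result is Theorem \ref{main} at the end of that section.

\section{Preliminaries}\label{pre}

All Hilbert spaces are finite-dimensional, and logarithms are natural. For operators, $\ip{X}{Y}=\Tr X^*Y$ and $\|\cdot\|$ denote the Hilbert--Schmidt inner product and norm. Positive means positive semidefinite. For a positive operator or a nonnegative number $X$, set $\eta(X):=-\Tr X\ln X$.

If $X,Y\geq0$ and $\im X\subset\im Y$, then
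\begin{equation}\label{log}
\Tr X\ln Y=\int_0^\infty\Big(\frac{\Tr X}{1+t}-\Tr X(t+Y)^{-1}\Big)\,dt .
\end{equation}
This expression is increasing in $Y$. Differentiating $\alpha\mapsto\eta(\alpha X+Y)$ gives, for all $X,Y\geq 0$,
\begin{equation}\label{inc}
\eta(X+Y)-\eta(Y)=-\int_0^1\Tr X\ln(\alpha X+Y)\,d\alpha-\Tr X ,
\end{equation}
so the left-hand side is decreasing in $Y$. We shall also use Klein's inequality
\begin{equation}\label{klein}
\eta(X)\leq-\Tr X\ln\tau+\Tr\tau-\Tr X,\qquad X\geq0,\ \ \tau>0 .
\end{equation}

Let $Q$ be a density matrix on a Hilbert space $V$, with orthonormal eigenvectors $e_a$ and eigenvalues $q_a$. We write $q=q_1$ for the largest eigenvalue. Consider the isometry
\begin{gather*}
U:\C|0\rangle\oplus V\longrightarrow(V\oplus\C|*\rangle)\ot V,\\
U|0\rangle=\sum_a\sqrt{q_a}\;e_a\ot e_a,\qquad Uv=|*\rangle\ot v\quad(v\in V).
\end{gather*}
The generalized platypus channel $\cN_Q$ is obtained by tracing out the second factor, and its complement $\cN_Q^c$ by tracing out the first. The channel $\cM_d$ of \cite{LLSSS1} is the case $\dim V=d-1$, $Q=1/(d-1)$.

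For a channel $\cN$, let $\cQ^{(1)}(\cN)$ be the maximum of $\eta(\cN(\rho))-\eta(\cN^c(\rho))$ over all input states $\rho$. By the coding theorem \cite{Ll,De}, the quantum capacity in nats is
\[
\cQ(\cN)=\lim_{n\to\infty}\tfrac1n\,\cQ^{(1)}(\cN^{\ot n})\ \geq\ \cQ^{(1)}(\cN).
\]
Denote by $\lambda_1=\lambda_1(q)$ the unique positive solution of
\begin{equation}\label{lam}
e^{-\lambda_1}+e^{-\lambda_1/q}=1 .
\end{equation}
The next two lemmas follow the treatment of $\cM_d$ in \cite{LLSSS1}. We include their short proofs.

\begin{lem}\label{low}
We have $\cQ^{(1)}(\cN_Q)\geq\lambda_1$. Moreover,
$\lambda_1=q\,\big(\ln\frac1q-\ln\ln\frac1q+o(1)\big)$ as $q\to0$.
\end{lem}

\begin{proof}
For the input $a\,e_1e_1^*+b\,|0\rangle\langle0|$ with $a+b=1$, the coherent information is
\[
\eta(a)+\eta(bq)-\eta(a+bq)=-a\ln\theta-bq\ln(1-\theta),\qquad\theta:=\tfrac{a}{a+bq}.
\]
Choose $a$ such that $\theta=e^{-\lambda_1}$. By \eqref{lam}, the value is then $\lambda_1$.

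Equation \eqref{lam} also shows that $\lambda_1\to0$ as $q\to0$. Therefore $\ell_1:=\lambda_1/q$ satisfies $e^{-\ell_1}=q\ell_1(1+o(1))$, that is, $\ell_1+\ln\ell_1=\ln\frac1q+o(1)$. The expansion follows.
\end{proof}

By a \emph{family on $n$ sites} we mean a collection $\omega=(\omega_J)$, indexed by the subsets $J\subset\{1,\dots,n\}$, where $\omega_J$ is a positive operator on $V^{\ot J^c}$. Put $x_J:=\Tr\omega_J$ and
\[
W(\omega):=\sum_J\omega_J\ot Q^{\ot J},\qquad
F(\omega):=\sum_J\big(\eta(x_J)+x_J\,|J|\,\eta(Q)\big),
\]
where the tensor factors are placed at the sites they are indexed by. Given $\lambda>0$, we consider the statement
\begin{equation}\tag{$\mathrm{P}_n$}
F(\omega)\leq\eta(W(\omega))+n\lambda\Tr W(\omega)\quad\text{for all families $\omega$ on $n$ sites.}
\end{equation}
Note that $(\mathrm P_0)$ holds with equality.

\begin{lem}\label{red}
If $(\mathrm P_n)$ holds for all $n$, then $\cQ(\cN_Q)\leq\lambda$.
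\end{lem}

\begin{proof}
The input space of $\cN_Q^{\ot n}$ is the direct sum of the subspaces $|0\rangle^{\ot J}\ot V^{\ot J^c}$. Let $\omega_J$ be the corresponding diagonal blocks of an input state. The isometry $U^{\ot n}$ maps the $J$-th subspace into $(V^{\ot J}\ot|*\rangle^{\ot J^c})\ot V^{\ot n}$, and the spaces in parentheses are mutually orthogonal. Hence the output of the complementary channel is $W(\omega)$, and the output of the channel has the diagonal blocks $x_JQ^{\ot J}$. Removing the off-diagonal blocks does not decrease the entropy. So the coherent information is at most $F(\omega)-\eta(W(\omega))\leq n\lambda$.
\end{proof}

For the inductive step we write $V^{\ot n}=V\ot R$, where $V$ is the first site. Operators on $V$ or on $R$ are regarded as operators on $V\ot R$ when necessary. The symbols $\Tr_V$ and $\Tr_R$ denote the traces over the respective factors. We call a family \emph{free} if $\omega_J=0$ whenever $1\in J$. For a free family we set
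\begin{equation}\label{free}
A_J:=\omega_J\ot Q^{\ot J},\qquad A:=\sum_JA_J,\qquad F'(\omega):=F(\omega)-(n-1)\lambda\Tr A .
\end{equation}

\section{Gaussian contraction of a site}\label{gau}

Let $u$ be a standard complex Gaussian vector in $V$, so that $\E\,uu^*=1$. For a vector $\psi$ and an operator $X$ on $V\ot R$, write
\[
\psi_u:=(u^*\ot1)\psi,\qquad X_u:=(u^*\ot1)X(u\ot1).
\]
The following lemma compares the logarithm of an operator with that of its contraction. The random normalization $\xi$ is absorbed at the cost of doubling $s$.

\begin{lem}\label{gl}
Let $A,A'\geq0$ be operators on $V\ot R$ with $x:=\Tr A'>0$, and let $s>0$ be an operator on $R$. Set $\rho:=x^{-1}\Tr_RA'$ and $\xi:=\ip{u}{\rho u}$. Then
\[
\E\,\Tr A'_u\ln\frac{A_u+2s}{\xi}\ \geq\ \Tr A'\ln(A+s).
\]
\end{lem}

\begin{proof}
Completing the square shows that, for $C>0$ and any operator $Z$ into the space of $C$,
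\begin{equation}\label{var}
\ip{\psi}{(C+ZZ^*)^{-1}\psi}=\min_v\big(\ip{\psi-Zv}{C^{-1}(\psi-Zv)}+|v|^2\big).
\end{equation}
Write $A=ZZ^*$ and $Z_u:=(u^*\ot1)Z$. Fix $t>0$, $\psi\in V\ot R$ and a vector $v$, and put $y:=\psi-Zv$. We apply \eqref{var} to $\psi_u$ and the operators $t+2s/\xi$ and $Z_u/\sqrt\xi$, with the trial vector $\sqrt\xi\,v$. This gives
\begin{equation}\label{tri}
\Big\langle\psi_u,\Big(t+\frac{A_u+2s}{\xi}\Big)^{-1}\psi_u\Big\rangle\leq\ip{y_u}{(t+2s/\xi)^{-1}y_u}+\xi\,|v|^2 .
\end{equation}

Let $s_0$ be an eigenvalue of $s$ and $e\in V$ a unit vector. Under the probability density $|\ip eu|^2$, the mean of $\xi$ is $1+\ip{e}{\rho e}\leq2$. The function $\xi\mapsto(t+2s_0/\xi)^{-1}$ is concave and increasing. So Jensen's inequality yields
\[
\E\,|\ip eu|^2\,(t+2s_0/\xi)^{-1}\leq(t+s_0)^{-1}.
\]
It follows that $\E\,uu^*\ot(t+2s/\xi)^{-1}\leq(t+s)^{-1}$. Since $\E\,\xi=1$, the expectation of the right-hand side of \eqref{tri} is at most $\ip{y}{(t+s)^{-1}y}+|v|^2$. By \eqref{var}, the minimum of this over $v$ is $\ip{\psi}{(t+s+A)^{-1}\psi}$.

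Now decompose $A'$ into operators $\psi\psi^*$, note that $\E\Tr A'_u=x$, and integrate over $t$ using \eqref{log}. Fubini's theorem applies because $\Tr A_u'=x\xi$ and the spectrum of $(A_u+2s)/\xi$ lies between $c/\xi$ and $c'(1+|u|^2)/\xi$ for some constants $c,c'>0$.
\end{proof}

\begin{prop}\label{gp}
Assume $(\mathrm P_{n-1})$. Then, for every free family $\omega$ on $n$ sites and every operator $s\geq0$ on $R$,
\[
F'(\omega)\leq-\Tr A\ln(A+s)+2\Tr_Rs .
\]
\end{prop}

\begin{proof}
By continuity we may assume $s>0$. We omit the indices with $x_J=0$. The contractions $(\omega_J)_u$ form a family on the sites $2,\dots,n$, whose operator $W$ is $A_u$. Their traces are $x_J\xi_J$, where $\xi_J$ is defined from $A_J$ as in Lemma \ref{gl}.

Apply $(\mathrm P_{n-1})$ to this family, and then \eqref{klein} with $\tau=A_u+2s$. Since $\eta(x\xi)=\xi\eta(x)-x\xi\ln\xi$, we obtain
\[
\sum_J\xi_J\big(\eta(x_J)+x_J|J|\eta(Q)-(n-1)\lambda x_J\big)
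\leq-\sum_J\Tr\,(A_J)_u\ln\frac{A_u+2s}{\xi_J}+2\Tr_Rs .
\]
The expectation of the left-hand side is $F'(\omega)$. Lemma \ref{gl} finishes the proof.
\end{proof}

\section{Entropy over a background}\label{bac}

In this section and the next, $A=\sum_jA_j$ is any finite sum of nonzero positive operators on $V\ot R$. The background is an operator $s\geq0$ on $R$, and
\[
w:=\Tr_Rs,\qquad\varphi(A,s):=\eta(A+1\ot s)-\eta(1\ot s).
\]
Choose operators $Z_j:E_j\to V\ot R$ with $A_j=Z_jZ_j^*$. They combine to an operator $Z$ on $E:=\bigoplus_jE_j$ with $A=ZZ^*$. For $t>0$ and $0\leq\alpha\leq1$, define
\begin{gather*}
C:=t+s,\qquad\sigma:=sC^{-1},\qquad\tZ:=C^{-1/2}Z,\qquad M:=\tZ^*\tZ,\\
g_\alpha:=(1+\alpha M)^{-1},\qquad Y_\alpha:=\tZ g_\alpha,\qquad K_\alpha:=\alpha\tZ g_\alpha\tZ^*,\qquad K:=K_1 .
\end{gather*}
The dependence on $t$ is suppressed, and $Y_{\alpha j}$ denotes the restriction of $Y_\alpha$ to $E_j$. Integrals over $t$ run from $0$ to $\infty$, and integrals over $\alpha$ from $0$ to $1$.

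These operators can also be written as
\[
Y_\alpha=C^{1/2}(C+\alpha A)^{-1}Z,\qquad 1-K_\alpha=C^{1/2}(C+\alpha A)^{-1}C^{1/2}.
\]
Direct differentiation gives
\begin{equation}\label{der}
\partial_\alpha K_\alpha=Y_\alpha Y_\alpha^*,\qquad
\alpha\,\partial_\alpha Y_\alpha=-K_\alpha Y_\alpha,\qquad
t\,\partial_tY_\alpha=(K_\alpha-\tfrac12)(1-\sigma)Y_\alpha .
\end{equation}
Furthermore,
\begin{equation}\label{bds}
\alpha Y_\alpha Y_\alpha^*=K_\alpha(1-K_\alpha),\qquad0\leq K_\alpha\leq K\leq1,\qquad K\leq C^{-1/2}AC^{-1/2}.
\end{equation}
In particular, $K$ and $\sigma$ are bounded near $t=0$ and are $O(1/t)$ at infinity, and $\int Y_\alpha Y_\alpha^*\,d\alpha=K$. This implies the absolute convergence of the double integrals in Section \ref{sec}. We set
\[
\Lambda:=\int\Tr\sigma K\,dt,\qquad P:=\int\Tr\sigma K(1-K)\,dt ,
\]
and note that $\int\Tr_R\sigma^2\,dt=w$.

\begin{lem}\label{phi}
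a) We have $\varphi(A,s)=-\Tr A\ln(A+s)-\Lambda$ and $\partial_\beta\varphi(A,\beta s)|_{\beta=1}=-\Lambda$.

b) With $e$ denoting Euler's number, $\Tr A\ln(A+es)-\Tr A\ln(A+s)\geq P$.

c) Let $H$ be a Hermitian operator on $V$ and $A_\varepsilon:=(1+\varepsilon H)^{1/2}A(1+\varepsilon H)^{1/2}$. Then
\[
\partial_\varepsilon^2\,\varphi(A_\varepsilon,s)|_{\varepsilon=0}=-\int\Tr KHKH\,dt .
\]
\end{lem}

\begin{proof}
a) By \eqref{log},
\[
\Tr\,(1\ot s)\big(\ln(A+s)-\ln s\big)=\int\Tr s\big(C^{-1}-(C+A)^{-1}\big)\,dt=\Lambda,
\]
which is the first identity. Next, \eqref{log} and \eqref{inc} give
\begin{equation}\label{det}
\varphi(A,s)=\int\Big(\ln\det(1+M)-\frac{\Tr A}{1+t}\Big)\,dt-\Tr A .
\end{equation}
If $s$ is replaced by $\beta s$, the derivative of $\ln\det(1+M)$ at $\beta=1$ is $-\Tr\sigma K$. This proves the second identity.

b) Let $r_\beta:=(t+\beta s+A)^{-1}$ for $\beta>0$. The integral $\int r_\beta(A+\beta s)r_\beta\,dt$ is the projection onto $\im(A+s)$. Therefore
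\[
\beta\,\partial_\beta\Tr A\ln(A+\beta s)=\int\Tr Ar_\beta\,\beta s\,r_\beta\,dt=\Tr A-\int\|A^{1/2}r_\beta A^{1/2}\|^2\,dt .
\]
The last expression is increasing in $\beta$. At $\beta=1$, the middle one equals $\int\Tr\sigma Y_1Y_1^*\,dt=P$. Now integrate against $d\beta/\beta$ from $1$ to $e$.

c) Since $H$ commutes with $C$, passing from $A$ to $A_\varepsilon$ replaces $M$ by $M+\varepsilon\tZ^*H\tZ$. This adds $\ln\det(1+\varepsilon K^{1/2}HK^{1/2})$ to $\ln\det(1+M)$. As $\Tr A_\varepsilon$ is affine in $\varepsilon$, the claim follows by expanding \eqref{det} in powers of $\varepsilon$.
\end{proof}

\section{Second variation}\label{sec}

Let $x_j:=\Tr A_j$ and $\rho_j:=x_j^{-1}\Tr_RA_j$. For a Hermitian operator $H$ on $V$, put $h_j:=\Tr\rho_jH$, and let $\hat h$ be the operator on $E$ that acts by $h_j$ on $E_j$. Our aim is to draw a conclusion from the condition
\begin{equation}\label{soc}
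\int\Tr KHKH\,dt\ \leq\ \sum_jx_jh_j^2\qquad\text{for all Hermitian }H .
\end{equation}

Fix an orthonormal basis $\cH$ of the Hermitian operators on $V$. Sums over $H$ are taken over $\cH$, so that
\[
\sum_Hh_jH=\rho_j,\qquad\sum_Hh_j^2=\Tr\rho_j^2\leq1 .
\]
We introduce the nonnegative quantities
\begin{align*}
G(t)&:=\sum_H\int\big\|K_\alpha^{1/2}(HY_\alpha-Y_\alpha\hat h)\big\|^2\,d\alpha, & G&:=\int G(t)\,dt,\\
I(t)&:=\sum_j\int\big\|\big((1-\rho_j)\ot\sigma\big)^{1/2}KY_{\alpha j}\big\|^2\,d\alpha, & I&:=\int I(t)\,dt .
\end{align*}
The first lemma bounds $G$ in terms of $I$. In the second one, $I$ appears with the opposite sign, which will allow us to eliminate it.

\begin{lem}\label{gap}
If \eqref{soc} holds, then $G\leq4I+5P+4\int\Tr\sigma^2K\,dt$.
\end{lem}

\begin{proof}
Let $X$ be a Hermitian operator on $V$ and $\alpha>0$. By \eqref{der},
\[
\partial_t\big(t\Tr Y_{\alpha j}^*XY_{\alpha j}\big)=\re\Tr Y_{\alpha j}^*X\big(2K_\alpha+(1-2K_\alpha)\sigma\big)Y_{\alpha j}.
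\]
The function being differentiated tends to $\Tr A_jX$ as $t\to\infty$. By \eqref{bds}, it tends to $0$ as $t\to0$. Hence
\begin{equation}\label{ibp}
2\int\re\Tr Y_{\alpha j}^*XK_\alpha Y_{\alpha j}\,dt=\Tr A_jX-\int\re\Tr Y_{\alpha j}^*X(1-2K_\alpha)\sigma Y_{\alpha j}\,dt .
\end{equation}

Fix $H$ and take $X=X_j:=h_jH-\frac12h_j^2$. Then $\Tr A_jX_j=\frac12x_jh_j^2$, and
\[
\big\|K_\alpha^{1/2}(HY_\alpha-Y_\alpha\hat h)\big\|^2=\Tr Y_\alpha^*HK_\alpha HY_\alpha-2\sum_j\re\Tr Y_{\alpha j}^*X_jK_\alpha Y_{\alpha j}.
\]
By \eqref{der}, the first term on the right is $\frac12\partial_\alpha\Tr K_\alpha HK_\alpha H$. We integrate over $t$ and $\alpha$, insert \eqref{ibp}, apply \eqref{soc} and sum over $H$. The result is
\begin{equation}\label{G1}
G\leq\sum_H\sum_j\iint\re\Tr Y_{\alpha j}^*X_j(1-2K_\alpha)\sigma Y_{\alpha j}\,d\alpha\,dt .
\end{equation}

Since $X_j=h_j(H-h_j)+\frac12h_j^2$, the integrand in \eqref{G1} is the sum of
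\begin{align*}
T_1&:=h_j\Tr Y_{\alpha j}^*(H-h_j)\sigma Y_{\alpha j},\\
T_2&:=-2h_j\re\ip{K_\alpha(H-h_j)Y_{\alpha j}}{\sigma Y_{\alpha j}},\\
T_3&:=\tfrac12h_j^2\big(\|\sigma^{1/2}Y_{\alpha j}\|^2-2\re\ip{K_\alpha Y_{\alpha j}}{\sigma Y_{\alpha j}}\big).
\end{align*}

For $T_1$, observe that $\sum_Hh_j(H-h_j)=\rho_j-\Tr\rho_j^2\leq1-\rho_j$, because each eigenvalue $r$ of $\rho_j$ satisfies $2r\leq1+r^2\leq 1+\Tr\rho_j^2$. Splitting $Y_{\alpha j}=KY_{\alpha j}+(1-K)Y_{\alpha j}$, we see that $T_1$ contributes at most
\[
2I+2\iint\|\sigma^{1/2}(1-K)Y_\alpha\|^2\,d\alpha\,dt=2I+2\int\Tr\sigma K(1-K)^2\,dt\leq2I+2P .
\]

Next, $T_2\leq\frac12\|K_\alpha^{1/2}(H-h_j)Y_{\alpha j}\|^2+2h_j^2\|\sigma Y_{\alpha j}\|^2$. So $T_2$ contributes at most $\frac12G+2\int\Tr\sigma^2K\,dt$.

Finally, $T_3=\frac12h_j^2\,\partial_\alpha\big(\alpha\|\sigma^{1/2}Y_{\alpha j}\|^2\big)$ by \eqref{der}. Its contribution is therefore at most $\frac12\int\Tr\sigma Y_1Y_1^*\,dt=\frac12P$. Adding the three bounds and solving for $G$ proves the lemma.
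\end{proof}

The operator $N:=\Tr_VK^2$ on $R$ can be as large as $\dim V$. The next lemma shows that its excess over $1$ is controlled by $G(t)$, with constants that do not depend on any dimension.

\begin{lem}\label{sat}
For every $t>0$, we have $\|(N-1)_+\|\leq2\sqrt{G(t)}$ and
\[
\Tr_R\sigma N+\tfrac12I(t)\leq\Tr_R\sigma\min(1,2N)+4\sqrt{G(t)\,\Tr_R\sigma^2}.
\]
\end{lem}

\begin{proof}
Set $M_H:=\tZ^*H\tZ$ and
\[
D_\alpha:=\tZ^*(HY_\alpha-Y_\alpha\hat h)=M_Hg_\alpha-Mg_\alpha\hat h .
\]
Then $G(t)=\sum_H\int\alpha\|g_\alpha^{1/2}D_\alpha\|^2\,d\alpha$. From $\partial_\alpha(\alpha g_\alpha)=g_\alpha^2$ and $\partial_\alpha g_\alpha=-Mg_\alpha^2$, we get
\[
\alpha\,g_\alpha(D_\alpha+D_\alpha^*)g_\alpha=\partial_\alpha(\alpha^2g_\alpha M_Hg_\alpha)+\alpha\,\partial_\alpha(g_\alpha\hat hg_\alpha).
\]
We integrate over $\alpha$ and multiply on both sides by $M^{1/2}$. With $L:=Y_1M^{1/2}$, this yields
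\begin{equation}\label{LHL}
L^*HL=\int M^{1/2}g_\alpha\hat hg_\alpha M^{1/2}\,d\alpha-M^{1/2}g_1\hat hg_1M^{1/2}+\Xi_H+\Xi_H^*,
\end{equation}
where
\[
\Xi_H:=\int(\alpha Mg_\alpha)^{1/2}\,\big(\alpha^{1/2}g_\alpha^{1/2}D_\alpha\big)\,g_\alpha M^{1/2}\,d\alpha .
\]
Note that $\alpha Mg_\alpha\leq1$ and $\int Mg_\alpha^2\,d\alpha\leq1$. Applying the Cauchy--Schwarz inequality to each matrix entry in an eigenbasis of $M$, we obtain $\sum_H\|\Xi_H\|^2\leq G(t)$.

Write $L=\sum_ae_a\ot L_a$ with $L_a:E\to R$, and define $\bL:V\ot E\to R$ by $\bL(e_a\ot v):=L_av$. Let a bar denote complex conjugation in the basis $(e_a)$. Since $\sum_H\bar H_{ab}H_{cd}=\delta_{ac}\delta_{bd}$ and $LL^*=K^2$, we have
\[
\sum_H\bar H\ot L^*HL=\bL^*\bL,\qquad\bL\bL^*=N,\qquad
\hat\rho:=\sum_H\bar H\ot\hat h=\bigoplus_j\bar\rho_j\ot1_{E_j}.
\]
In particular, $0\leq\hat\rho\leq1$. On $V\ot E$, define
\[
\Xi:=\sum_H\bar H\ot(\Xi_H+\Xi_H^*),\qquad
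\Delta:=\int M^{1/2}g_\alpha(1-\hat\rho)g_\alpha M^{1/2}\,d\alpha .
\]
Then $\|\Xi\|\leq2\sqrt{G(t)}$ and $0\leq\Delta\leq1$. Moreover, $LM^{1/2}g_\alpha=KY_\alpha$, which gives $\Tr_R\sigma\bL\Delta\bL^*=I(t)$.

Now tensor \eqref{LHL} with $\bar H$ and sum over $H$. The subtracted term becomes a positive operator and can be dropped. We arrive at
\[
\bL^*\bL+\Delta\leq1+\Xi .
\]
Let $\bL=N^{1/2}\bU$ be the polar decomposition, and put $\Delta':=\bU\Delta\bU^*$ and $\Xi':=\bU\Xi\bU^*$. Then
\begin{equation}\label{ND}
N+\Delta'\leq1+\Xi',\qquad0\leq\Delta'\leq1,\qquad\|\Xi'\|\leq2\sqrt{G(t)} .
\end{equation}
In particular $N-1\leq\Xi'$, and the first assertion follows from the monotonicity of eigenvalues.

For the second assertion, let $f:=\min(N,1)^{1/2}$ and $f':=N^{1/2}-f$, so that $f'^2\leq(N-1)_+$. By \eqref{ND},
\begin{align*}
\tfrac12\bL\Delta\bL^*&=\tfrac12(f+f')\Delta'(f+f')\leq f\Delta'f+f'\Delta'f'\\
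&\leq f^2(1-N)+f\Xi'f+(N-1)_+=N(1-N)_++f\Xi'f .
\end{align*}
Since $N+N(1-N)_+\leq\min(1,2N)+(N-1)_+$, we conclude that
\[
N+\tfrac12\bL\Delta\bL^*\leq\min(1,2N)+(N-1)_++f\Xi'f .
\]
The last two operators have norm at most $2\sqrt{G(t)}$ each. Pairing with $\sigma$ completes the proof.
\end{proof}

\begin{prop}\label{est}
Suppose that $\Tr A=1$, $w>0$, and that \eqref{soc} holds. Then
\[
\Lambda\leq w\ln\Big(1+\frac2w\Big)+\frac{17}8P+52\,w .
\]
\end{prop}

\begin{proof}
Write $G=z^2w$ with $z\geq0$. We have $\sigma^2\leq\sigma$ and $N\leq1+(N-1)_+$. So the first part of Lemma \ref{sat} and the Cauchy--Schwarz inequality give
\[
\int\Tr\sigma^2K\,dt\leq P+\int\Tr_R\sigma^2N\,dt\leq P+w+2zw .
\]
Inserting this into Lemma \ref{gap} yields
\begin{equation}\label{Ilow}
\tfrac12I\geq\tfrac18(z^2-8z-4)\,w-\tfrac98P .
\end{equation}

Let $(r_i)$ be an orthonormal eigenbasis of $s$ with eigenvalues $s_i$, and set $a_i:=\ip{r_i}{(\Tr_VA)r_i}$. By \eqref{bds}, the $i$-th diagonal entry of $\min(1,2N)$ is at most $\min(1,2a_i/(t+s_i))$. Hence
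\[
\int\Tr_R\sigma\min(1,2N)\,dt\leq\sum_{s_i>0}s_i\Big(1+\ln\Big(1+\frac{2a_i}{s_i}\Big)\Big)\leq w+w\ln\Big(1+\frac2w\Big),
\]
where we used the concavity of the logarithm and $\sum_ia_i=1$.

Now $\Lambda=P+\int\Tr_R\sigma N\,dt$. Integrating the second part of Lemma \ref{sat} and using \eqref{Ilow}, we find
\begin{align*}
\Lambda&\leq P+w+w\ln\Big(1+\frac2w\Big)+4zw-\tfrac12I\\
&\leq w\ln\Big(1+\frac2w\Big)+\tfrac{17}8P+\Big(\tfrac32+5z-\tfrac18z^2\Big)w .
\end{align*}
The maximum of $5z-\frac18z^2$ is $50$, which proves the claim.
\end{proof}

\section{Quantum capacity}\label{cap}

From now on, we fix
\[
\lambda:=\lambda_1+67q,\qquad\ell:=\lambda/q=\ell_1+67,\qquad\text{where }\ell_1:=\lambda_1/q .
\]
The next proposition combines Sections \ref{gau} and \ref{sec}. We use the notation \eqref{free}.

\begin{prop}\label{one}
Assume $(\mathrm P_{n-1})$. Then, for every free family $\omega$ on $n$ sites and every operator $s\geq0$ on $R$,
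\[
\Phi(\omega,s):=F'(\omega)-\varphi(A,s)-\lambda\Tr A-\ell\Tr_Rs\ \leq\ 0 .
\]
\end{prop}

\begin{proof}
The function $\Phi$ is continuous. It satisfies $\Phi(c\omega,cs)=c\,\Phi(\omega,s)$ for $c>0$, because the terms containing $\ln c$ cancel. The case $A=0$ is trivial.

If $\Tr A=1$, then $\varphi(A,s)\geq-\ln(1+w)-1$ by \eqref{inc}, where $w=\Tr_Rs$. So $\Phi\to-\infty$ as $w\to\infty$, uniformly in $\omega$. Therefore $\Phi$ attains a maximum $\mu$ on the set where $\Tr A=1$. By homogeneity, the function $\Phi-\mu\Tr A$ is nonpositive everywhere.

Suppose that $\mu>0$, and let $(\omega,s)$ be a maximizer with $\Tr A=1$. We apply Sections \ref{bac} and \ref{sec} to the nonzero operators $A_J$ and to $s$.

The derivative of $\Phi(\omega,\beta s)$ vanishes at $\beta=1$. By Lemma \ref{phi}\,a), this means that $\Lambda=\ell w$. The same lemma then gives
\[
0<\mu=F'(\omega)+\Tr A\ln(A+s)-\lambda .
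\]
On the other hand, Proposition \ref{gp} applied to $es$ and Lemma \ref{phi}\,b) show that
\[
F'(\omega)\leq-\Tr A\ln(A+s)-P+2ew .
\]
Consequently,
\begin{equation}\label{big}
\lambda+P<2ew .
\end{equation}
In particular, $w>0$.

Next, let $H$ be Hermitian. Multiply each $\omega_J$ on both sides by $(1+\varepsilon H)^{1/2}$, acting on the first site. For small $\varepsilon$, this gives a free family with traces $x_J(1+\varepsilon h_J)$ and with the operator $A_\varepsilon$ of Lemma \ref{phi}\,c). Along this curve, the second derivative of $\Phi-\mu\Tr A$ at $\varepsilon=0$ is
\[
\int\Tr KHKH\,dt-\sum_Jx_Jh_J^2 .
\]
It cannot be positive, so \eqref{soc} holds.

Thus Proposition \ref{est} applies. Together with $\Lambda=\ell w$ and \eqref{big}, it yields
\[
\ell\leq\ln\Big(1+\frac{4e}{\lambda}\Big)+\frac{17e}4+52 .
\]
By \eqref{lam}, $e^{-\ell_1}=1-e^{-\lambda_1}\leq\min(1,\lambda_1)$. Hence $1+4e/\lambda\leq12\,e^{\ell_1}$. We obtain
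\[
\ell\leq\ell_1+\ln12+\tfrac{17e}4+52<\ell_1+67,
\]
which contradicts the definition of $\ell$.
\end{proof}

\begin{cor}\label{all}
With $\lambda=\lambda_1+67q$, the statement $(\mathrm P_n)$ holds for all $n\geq0$.
\end{cor}

\begin{proof}
We argue by induction. Given a family $\omega$ on $n$ sites, let $\omega'$ be the free family formed by the $\omega_J$ with $1\notin J$. The remaining operators form a family $\omega''_T:=\omega_{T\cup\{1\}}$ on the sites $2,\dots,n$. Put $A:=W(\omega')$, $B:=W(\omega'')$, $a:=\Tr A$ and $b:=\Tr_RB$. Then
\[
W(\omega)=A+Q\ot B,\qquad F(\omega)=F(\omega')+F(\omega'')+b\,\eta(Q).
\]
By $(\mathrm P_{n-1})$,
\[
F(\omega'')+b\,\eta(Q)\leq\eta(Q\ot B)+(n-1)\lambda b .
\]
Proposition \ref{one} with $s=qB$ gives
\[
F(\omega')\leq\varphi(A,qB)+n\lambda a+\lambda b .
\]
Finally, $Q\ot B\leq1\ot qB$. So \eqref{inc} implies that $\varphi(A,qB)\leq\eta(A+Q\ot B)-\eta(Q\ot B)$. The sum of these three inequalities is $(\mathrm P_n)$.
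\end{proof}

We can now state the main result. Recall that $\lambda_1(q)$ is defined by \eqref{lam} and that capacities are measured in nats.

\begin{thm}\label{main}
Let $Q$ be a density matrix of any finite dimension, with largest eigenvalue $q$. Then the generalized platypus channel $\cN_Q$ satisfies
\[
\lambda_1(q)\ \leq\ \cQ^{(1)}(\cN_Q)\ \leq\ \cQ(\cN_Q)\ \leq\ \lambda_1(q)+67\,q .
\]
In particular,
\[
0\leq\cQ(\cM_d)-\cQ^{(1)}(\cM_d)\leq\frac{67}{d-1}\qquad\text{for all }d\geq3 .
\]
As $d\to\infty$, the ratio $\cQ(\cM_d)/\cQ^{(1)}(\cM_d)$ tends to $1$, and
\[
\cQ(\cM_d)=\frac{\ln d-\ln\ln d+O(1)}{d}.
\]
\end{thm}

\begin{proof}
The lower bound is the first part of Lemma \ref{low}. The upper bound follows from Lemma \ref{red} and Corollary \ref{all}. For $\cM_d$ we have $q=1/(d-1)$, and the remaining statements follow from the expansion of $\lambda_1$ in Lemma \ref{low}.
\end{proof}

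\begin{rem}
Since the private capacity of $\cM_d$ is $\ln2$ \cite{LLSSS1}, Theorem \ref{main} shows that it exceeds the quantum capacity by the factor $(1+o(1))\,d/\log_2d$. The transposition bound overestimates the quantum capacity by a factor of order $\sqrt d/\ln d$.

We have not optimized the constant $67$, and the theorem improves on the transposition bound only for large $d$. The spin alignment conjecture predicts that the constant can be replaced by $0$. Our argument does not reach this, because Proposition \ref{gp} doubles the background and because $s$ is kept fixed in the second variation. Both steps lose a quantity of order $w$.
\end{rem}

\end{document}
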